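# Elementary proofs of Li's isometric immersion theorems

Claude

*Autonomous unpublished manuscript*

## 1. Statements and earlier work

Li [Li, Theorems 4.1, 5.1, 5.2, 6.1] considers three families of negatively curved metrics. Throughout, $y_0>0$.

- **(H)** $g=(dx^2+dy^2)/y^2$ on $\Omega=\{y>y_0\}$.
- **(Q)** $g=(Ay^2+By+C)\,dx^2+dy^2$ with $A>0$ and $B^2<4AC$. The domain is $\Omega=\{y>y_0\}$ if $B\ge0$, and $\Omega=\{y_0\le y\le -B/2A\}$ if $B<0$.
- **(E)** $g=(1+x^2+y^2)^\alpha(dx^2+dy^2)$ with $1\le\alpha\le10$, on $\Omega=\{0<y<x\}$.

His main theorem says that in each case the Gauss–Codazzi equations have an $L^\infty$ weak solution $(L,M,N)=\mathrm{II}/\sqrt{\det g}$, and that $(\Omega,g)$ has a $C^{1,1}$ isometric immersion in $\mathbb R^3$. His argument uses vanishing viscosity, invariant regions, compensated compactness and, for (E), computer experiments.

We obtain the immersions from two formulas, with better regularity.

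**Theorem 1.** *There is a real-analytic isometric immersion in $\mathbb R^3$ of (H) on $\Omega$, of (Q) on $\mathbb R^2$, and of (E) on $\mathbb R^2\setminus\{0\}$ for every $\alpha>0$. In particular, the Gauss–Codazzi equations have smooth solutions on these domains.*

If $L^\infty$ is understood locally, this is the whole main theorem, and §2 is its whole proof. The rest of the paper treats two stronger readings. The first asks for a bound on all of $\Omega$.

**Theorem 2.** *In each case there is a $C^{1,1}$ isometric immersion with $L,M,N\in L^\infty(\Omega)$. In case (H) it can be defined on the entire hyperbolic plane, with principal curvatures less than $40$ in absolute value.*

The second reading concerns initial data. Write the curvature as $-k^2$ and put
$$w=(k-M)/L,\qquad z=-(k+M)/L.$$
Li's hypotheses concern the values $w_0=u_0+v_0$ and $z_0=u_0-v_0$ on $y=y_0$. His conclusions do not say that these data are attained, but his method aims at this. We call the data *attained* if $(L,M)(\cdot,y)$ converges weakly to the corresponding values as $y\downarrow y_0$.

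**Theorem 3.** *Consider bounded measurable data with $\inf w_0>0>\sup z_0$.*

*(a) In case (Q), all such data are attained by a weak solution in $L^\infty(\Omega)$, which comes from a $C^{1,1}$ isometric immersion.*

*(b) In case (H), the corresponding assertion is false. No weak solution that is bounded on bounded subsets of $\Omega$ attains $w_0=3$, $z_0=-1$.*

Part (a) removes the restriction $|w_0|,|z_0|\le2$ from Li's Theorem 5.1. His Theorem 5.2 has $\inf$ and $\sup$ interchanged, which would allow $L=\infty$ on an interval. We treat this as a misprint.

I do not prove attainment of data in case (E). There the printed inequalities do not describe the invariant square used in Li's argument, and $y=y_0$ is not a boundary of $\Omega$. Theorem 2 proves the printed conclusion without any hypothesis on data.

**Earlier work.** The surfaces in §2 are classical: the pseudosphere, the helicoid, and Minding's bendings of surfaces of revolution. Hong's theorem [Ho], extended in [CHHW], immerses (E) smoothly on the whole plane by a much longer argument. Initial value problems for helicoid-type metrics on strips are solved by compensated compactness in [CSW, CHW, Li2].

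Rozendorn [Ro] constructed complete, weakly irregular surfaces with curvature bounded above by a negative constant, without prescribing the metric. The idea of gluing patches along asymptotic lines at *branch points* is taken from [GV, SV]; see also [DKM]. For hyperbolic discs of radius $R$, Shearman and Venkataramani [SV] give evidence for immersions with curvatures $O(e^{c\sqrt R})$.

**What is new.** The simplification is the observation that classical formulas cover all three families. I have not found the short argument of §3, the bounded immersion of the hyperbolic plane, or Theorem 3 in the literature. That immersion fails to be $C^2$ along curves, so it is consistent with Hilbert's theorem.

**Tools.** Theorem 1 uses only differentiation. Theorems 2 and 3 use classical surface theory, Picard iteration, Gronwall's inequality and two standard facts.

- A diagonal quasilinear hyperbolic system with smooth periodic coefficients and data has a smooth solution for a short time. The solution continues while it and its first derivatives stay bounded [Ta, Ch. 16, §1].
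- For a smooth metric on a simply connected domain, every $L^\infty_{\rm loc}$ weak solution of the Gauss–Codazzi equations comes from a $W^{2,\infty}_{\rm loc}$ isometric immersion [Ma]. This is used only in §5.

## 2. Proof of Theorem 1

Suppose $g=h(s)^2d\theta^2+e(s)^2ds^2$ and $|h'|<ne$ for a constant $n$. Set
$$f=\Big(\frac hn\cos n\theta,\ \frac hn\sin n\theta,\ \int\sqrt{e^2-h'^2/n^2}\,ds\Big).$$
Then $|f_\theta|^2=h^2$, $f_\theta\cdot f_s=0$ and $|f_s|^2=e^2$, so $f$ is isometric.

**(H)** Take $(\theta,s)=(x,y)$, $h=e=1/y$ and $n=2/y_0$. Then $|h'|/e=1/y<n$.

**(E)** Use polar coordinates $(r,\theta)$, with $e=(1+r^2)^{\alpha/2}$ and $h=re$. Then
$$0<h'/e=1+\frac{\alpha r^2}{1+r^2}<1+\alpha.$$
Any integer $n\ge1+\alpha$ gives a single-valued immersion of $\mathbb R^2\setminus\{0\}$.

**(Q)** Write $Ay^2+By+C=As^2+D$, where $s=y+B/2A$ and $D>0$. Take
$$f=\big(s\cos(\sqrt A\,x),\ s\sin(\sqrt A\,x),\ \sqrt D\,x\big).$$
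Then $|f_x|^2=As^2+D$, $f_x\cdot f_y=0$ and $|f_y|^2=1$. ∎

For the last surface, $L=N=0$ and $|M|=\sqrt{AD}/(As^2+D)$. This also proves Theorem 2 for (Q).

The metrics (E) and (H) are conformal, so for them $L,M,N$ are the components of $\mathrm{II}$ in an orthonormal frame. It therefore suffices to bound the principal curvatures.

## 3. The uniform bound for (E)

Let $\alpha>0$ and $\nu=(2+\alpha)/(1+\alpha)$, so that $1<\nu<2$. The metric is complete, with $k=\sqrt{2\alpha}\,(1+r^2)^{-1-\alpha/2}$.

Take geodesic polar coordinates about a point **outside** $\overline\Omega$. Then $g=dt^2+h(\theta,t)^2d\theta^2$, and $\Omega\subset\{t\ge t_0\}$ for some $t_0>0$. Since $t\sim r^{1+\alpha}/(1+\alpha)$, we have, uniformly in $\theta$,
$$k\le C(1+t)^{-\nu},\qquad t\,|\nabla\log k|\to\nu\quad(t\to\infty).$$

The Jacobi equation $h_{tt}=k^2h$ gives $t\le h\le th_t$. Hence $(\log h_t)_t\le tk^2$ is integrable, and $h_t\le C$. It follows that $|k_\theta|\le hk|\nabla\log k|\le Ck$.

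Next, $(h_\theta)_{tt}=k^2h_\theta+O(tk^2)$ with zero initial data, so Gronwall's inequality gives $|h_\theta|\le Ct\le Ch$. Finally, because $\nu<2$,
$$\beta:=h_t/h+k_t/2k\ge0\quad\text{for large }t.$$

We seek the second fundamental form as
$$\mathrm{II}=\frac{2h}{p+q}\,(d\theta-kp\,dt)(d\theta+kq\,dt).$$
The Gauss equation holds identically. The Codazzi equations become Rozhdestvenskii's system (see [CHHW, §2.1]) for the slopes $kp$ and $-kq$:
$$\begin{aligned}
p_t-kq\,p_\theta&=\beta(q-p)+p\big[\tfrac12k_\theta(p+3q)+k\tfrac{h_\theta}{h}q+k^2hh_t\,pq\big],\\
q_t+kp\,q_\theta&=\beta(p-q)+q\big[-\tfrac12k_\theta(q+3p)-k\tfrac{h_\theta}{h}p+k^2hh_t\,pq\big].
\end{aligned}$$
All coefficients in the brackets are $O(t^{-\nu})$.

Start with $p=q=\varepsilon$ at $t=t_0$, and put $\mu(t)=\max_\theta\max(|p-\varepsilon|,|q-\varepsilon|)$. Evaluating the equations where this maximum is attained gives, while $\mu\le\varepsilon/2$,
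$$\mu'\le2\big(\max_\theta\beta_-\big)\mu+C\varepsilon^2t^{-\nu}\quad\text{a.e.}$$
Here $\beta_-=\max(-\beta,0)$ vanishes for large $t$. Thus $\mu\le C'\varepsilon^2$. For small $\varepsilon$, both $p$ and $q$ stay in $(\varepsilon/2,3\varepsilon/2)$.

A classical identity, also going back to Rozhdestvenskii, rules out blow-up of derivatives. Write the system for $W=kp$ and $Z=-kq$ as $W_t+ZW_\theta=F$ and $Z_t+WZ_\theta=G$. Then
$$\begin{aligned}
(\partial_t+Z\partial_\theta)[(W-Z)W_\theta]&=(F-G)W_\theta+(W-Z)\tfrac{d}{d\theta}F,\\
(\partial_t+W\partial_\theta)[(W-Z)Z_\theta]&=(F-G)Z_\theta+(W-Z)\tfrac{d}{d\theta}G.
\end{aligned}$$
The right sides are affine in $(W_\theta,Z_\theta)$, and $W-Z\ge\varepsilon k$. Gronwall's inequality therefore bounds the derivatives on every finite interval, and the solution is global.

The orthonormal components of $\mathrm{II}$ are
$$\frac{2}{h(p+q)},\qquad \frac{k(q-p)}{p+q},\qquad -\frac{2hk^2pq}{p+q}.$$
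All three are bounded for $t\ge t_0$. Bonnet's theorem gives the immersion of $\Omega$. ∎

## 4. The uniform bound for (H)

If $\varphi_{\xi\eta}=\sin\varphi$ and $0<\varphi<\pi$, the forms
$$\mathrm I=d\xi^2+2\cos\varphi\,d\xi\,d\eta+d\eta^2,\qquad \mathrm{II}=\pm2\sin\varphi\,d\xi\,d\eta\tag{1}$$
define a surface of curvature $-1$. Its principal curvatures have absolute values $\tan(\varphi/2)$ and $\cot(\varphi/2)$. We stop each such surface along a staircase where $\varphi$ reaches about $2$, and continue with smaller angles.

Put $c=\pi/60$. Fix a smooth Lipschitz function $S:\mathbb R\to[c/2,1]$ equal to $\sin$ on $[c,3]$. Then
$$S\ge\tfrac12\quad\text{on }[1-7c,\,2+3c].\tag{2}$$

### Pieces

A *piece* consists of a region
$$\mathcal L=\{\xi\ge\xi_-,\ \eta\ge\eta_-\}\setminus\{\xi<\xi_+,\ \eta<\eta_+\}$$
and two functions $a(\xi)$, $b(\eta)$. There are two kinds.

A *sector* has $\xi_-=\xi_+$, $\eta_-=\eta_+$ and $a=b=c$.

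A *notch* has $\xi_-<\xi_+$ and $\eta_-<\eta_+$. Its function $a$ satisfies the following conditions, and $b$ satisfies the symmetric ones.

1. We have $a=c$ for $\xi>\xi_+$. On $[\xi_-,\xi_+)$, it runs from $1-c$ to $1+c$. It is smooth there, with $a'\ge(\eta_+-\eta_-)/2$, except for at most one interior jump $\xi_*$.
2. At $\xi_*$ it drops from $1+v$ to $v$, where $c\le v\le3c$. Every slope on $(\xi_*,\xi_+)$ is at most twice every slope on $(\xi_-,\xi_*)$.

On each piece, Picard iteration solves
$$\varphi=a(\xi)+b(\eta)-c+m,\qquad m(\xi,\eta)=\iint_{\mathcal L\cap\{\xi'\le\xi,\ \eta'\le\eta\}}S(\varphi).$$
The solution satisfies $\varphi\ge c$ and is smooth up to the jump lines from each side.

For $\eta>\eta_+$ we have $\varphi=a+m$. There $\varphi$ increases continuously to infinity with $\eta$, provided $\xi>\xi_-$. It also increases with $\xi$, except that in a notch it drops by $1$ at $\xi_*$ and $\xi_+$. Since $S>0$, vertical increments are larger further right, and horizontal increments are larger higher up.

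Call the value of $\varphi$ just to the right of a jump its *foot*.

**Lemma.** *At any height $\eta>\eta_+$ where the foot at $\xi_+$ is at most $1+3c$, the foot at $\xi_*$ is less than $1$.*

*Proof.* The hypothesis says $m(\xi_+,\eta)\le1+2c$. Put $\ell=\xi_*-\xi_-$. On $(\xi_-,\xi_*)$, the function $a$ rises by at most $4c$. Its slopes on $(\xi_*,\xi_+)$ are therefore at most $8c/\ell$, while its rise there is at least $1-2c>8c$.

Hence $\xi_+-\ell>\xi_*$, and $1-7c\le a\le1+c$ on $(\xi_+-\ell,\xi_+)$. By (2), $S(\varphi)\ge\frac12$ above this interval up to height $\eta$. Since $S\le1$, we get $m(\xi_+,\eta)\ge\frac32m(\xi_*,\eta)$. The foot at $\xi_*$ is thus at most $3c+\frac23(1+2c)<1$. ∎

### The staircase

Choose $P_0$ in $\{\xi>\xi_+,\eta>\eta_+\}$ with $\varphi(P_0)=2-c$. In a sector any such point will do. In a notch, define $\xi_1,\eta_1$ by $m(\xi_1,\eta_+)=m(\xi_+,\eta_1)=1$. Since $\varphi(\xi_1,\eta_1)>2$, we can take $P_0$ on the open segment from $(\xi_+,\eta_+)$ to $(\xi_1,\eta_1)$.

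We construct points $P_i$ with $\varphi(P_i)=2-c$ and with the following property, which $P_0$ has:

$(*)$ At the height of $P_i$, the nearest jump to its left, if there is one, has foot less than $1+c$.

From $P_i$, go up to the point $C_i$ where $\varphi=2+c$, and then go left.

- If the nearest jump now has foot at least $1+c$, cross it. Stop at the first point $P_{i+1}$ beyond it where $\varphi=2-c$.
- Otherwise, stop at the first point $P_{i+1}$ where $\varphi=2-c$.

Going up raises each foot on the left by at most $2c$. A crossed foot therefore lies in $[1+c,1+3c]$, and the lemma preserves $(*)$. The point $P_{i+1}$ exists by continuity, because $\varphi<1+c$ at the next foot or at $\xi=\xi_-$.

Each vertical step has length at least $2c/(\xi(P_0)-\xi_-)$, while $m(C_i)\le2$. Thus $\eta(P_i)\to\infty$ and $\xi(P_i)\to\xi_-$.

Repeat the construction from $P_0$ with $\xi$ and $\eta$ interchanged, obtaining a doubly infinite staircase. Keep only the part of $\mathcal L$ lying weakly south-west of some $C_i$. It contains both boundary rays. By monotonicity, on this part
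$$c\le\varphi\le2+3c.\tag{3}$$
In particular $S(\varphi)=\sin\varphi$ there.

### Children

Give the piece a sector child at each $P_i$. Give it also a notch child with inner corner at each $C_i$, whose functions $a,b$ equal $\varphi-1$ on the two adjacent staircase edges. We check conditions 1 and 2 on the upper half of the staircase. The lower half is symmetric.

The endpoint values and the size of the jump are correct by construction. In the rectangle with corners $P_i,C_i,P_{i+1}$ we have $1-c\le\varphi\le2+3c$. So (2) gives the lower bounds on slopes in condition 1.

Now suppose a jump is crossed at height $\eta$. At height $\eta_+$, the slopes of $\varphi$ on the smooth interval to its right are at most twice those on the smooth interval to its left. For $\xi_*$ this is condition 2. For $\xi_+$ it follows from condition 1, since $m_\xi(\xi,\eta_+)\le\eta_+-\eta_-$.

Going up to height $\eta$ adds at most $\eta-\eta_+$ to every slope. Between $P_{i+1}$ and the jump, $\varphi$ rises by at most $4c$, and by less at lower heights. Its value just left of the jump is always at least $1+c$. Hence $1-3c\le\varphi\le2+3c$ beneath this segment, and its slopes gain at least $(\eta-\eta_+)/2$. This proves condition 2 for the child.

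### Gluing

Start with $120$ sectors at the origin, glued cyclically along horizontal and vertical rays in turn. Attach all descendants as follows.

- Glue each notch child to its two staircase edges.
- At $P_i$, one adjacent notch child has a horizontal boundary ray and the other has a vertical one. Glue these to the corresponding rays of the sector child at $P_i$.

The result is a surface $\Sigma$ without boundary, on which $\xi$ and $\eta$ are continuous and nonnegative. Orient the initial sectors alternately. Give each notch child its parent's orientation and each sector child the opposite one. Choose the sign in (1) according to the orientation.

Cut along the jump lines to obtain smooth patches. A common edge is a unit-speed asymptotic line of the same family from both sides, with the same geodesic torsion $\pm1$. In a positively oriented patch its geodesic curvature is $-\varphi_\xi$ or $\varphi_\eta$. This also agrees from both sides: it vanishes on boundary rays, and across other edges $\varphi$ jumps by a constant.

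The angles at each vertex sum to $2\pi$:

- At the origin, $120c=2\pi$.
- Where four patches meet, $\varphi$ takes values $\phi,\phi-1,\phi-2,\phi-1$. The angles are $\phi$, $\pi-\phi+1$, $\phi-2$, $\pi-\phi+1$.
- At $P_i$, the parent contributes $2\pi-(2-c)$, and its children contribute $1-c$, $c$, $1-c$.

Thus $\Sigma$ is intrinsically a smooth surface of curvature $-1$. By uniqueness for the Darboux frame equations, adjacent patches fit together in $\mathbb R^3$ with matching tangent planes. The angle sums make these fits consistent around vertices.

We obtain a $C^1$, piecewise smooth isometric immersion of the universal cover of $\Sigma$. By (3), its principal curvatures are at most $\cot(c/2)<40$ in absolute value, so it is $C^{1,1}$.

### Completeness

By (1) and (3), the function $\xi+\eta$ is Lipschitz on $\Sigma$. It suffices to show that it is proper.

At every $P_i$ we have $m\ge(2-c)-(1+3c)>\frac12$, and hence
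$$(\xi(P_i)-\xi_-)(\eta(P_i)-\eta_-)>\tfrac12.$$
If a child meets $\{\xi+\eta\le R\}$, it contains a point $P_i$ of its parent in that set. Both factors above are then at most $R$, so both exceed $1/(2R)$.

The child's point $(\xi_-,\eta_-)$ shares one coordinate with $P_i$, and its other coordinate is at least the parent's. So $\xi_-+\eta_-$ increases by at least $1/(2R)$ from parent to child.

Consequently only finitely many generations meet $\{\xi+\eta\le R\}$. Each piece has only finitely many children meeting it, so the set is compact. Thus $\Sigma$ is complete, and its universal cover is the hyperbolic plane. This finishes the proof of Theorem 2. ∎

## 5. Initial data: proof of Theorem 3

### Part (b)

The data give $L=\frac12$ and $M=-\frac12$. By [Ma], a solution would give an isometric immersion $f$. Its second derivatives are bounded on bounded sets, so it extends in $C^1$ to $y=y_0$.

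Along $y=\text{const}$, the Darboux frame solves a linear ODE. Up to sign, the coefficients are the geodesic curvature $1$, the normal curvature $L$ and the geodesic torsion $M$. As $y\downarrow y_0$, the frames converge locally uniformly and the coefficients converge weakly.

The boundary frame therefore has constant coefficients and nonzero geodesic torsion. So the boundary curve is a helix of nonzero pitch, and $|f(x,y_0)-f(0,y_0)|$ grows linearly in $x$. But these points are joined in $\overline\Omega$ by a path of length $O(\log x)$, a contradiction. ∎

The gap in [Li, §4] is that the source term $z(1+w^2)/y$ points out of the proposed invariant square along the edge $w=0$, $z<0$.

### Part (a)

After a homothety and affine changes of $x$ and $y$, we may assume $g=(1+y^2)dx^2+dy^2$. Put $y=\tan\tau$ and $F(\tau)=\sin\tau\cos\tau$, so that $k=\cos^2\tau$. The domain is either $\tau_0\le\tau\le0$ or $0<\tau_0<\tau<\pi/2$.

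With $\omega_1=L\,dx+M\,dy$ and $\omega_2=(M\,dx+N\,dy)/k$, the Codazzi equations read
$$d\omega_1=-yN\,dx\wedge dy,\qquad d\omega_2=0.$$

We use the classical link, due to Weingarten, between this metric and the sine-Gordon equation. Let $(\xi,\eta)\mapsto(x,\tau)$ be bi-Lipschitz, with Jacobian $J=x_\xi\tau_\eta-x_\eta\tau_\xi$. Set
$$(L,M,N)=J^{-1}\big(2\tau_\xi\tau_\eta,\ -k(x_\xi\tau_\eta+x_\eta\tau_\xi),\ 2k^2x_\xi x_\eta\big).\tag{4}$$
Then $LN-M^2=-k^2$, and
$$\omega_1=\tau_\xi\,d\xi-\tau_\eta\,d\eta,\qquad\omega_2=-x_\xi\,d\xi+x_\eta\,d\eta.\tag{5}$$
So (4) is a weak solution whenever $x_{\xi\eta}=0$ and $\tau_{\xi\eta}=F(\tau)x_\xi x_\eta$.

The functions $p=w_0/k$ and $q=-z_0/k$ on the initial line lie between positive constants. Represent that line by a curve $\Gamma$ with
$$d\xi=\frac{p\,dx}{p+q},\qquad d\eta=-\frac{q\,dx}{p+q}.$$
Define $U(\xi)$ and $V(\eta)$ by $U'=1/p$, $V'=1/q$ and $U+V=\tau_0$ on $\Gamma$. Above $\Gamma$, for the functions $x$ chosen below, Picard iteration solves
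$$\tau=U(\xi)+V(\eta)+\iint F(\tau)\,x_\xi x_\eta.\tag{6}$$
The integral is over the part of the domain south-west of $(\xi,\eta)$.

Where $x=\xi-\eta+\text{const}$, formula (5) gives
$$\omega_1=d(U-V)+O(\operatorname{dist}(\cdot,\Gamma)),\qquad\omega_2=-d(\xi+\eta).$$
Their traces on $\Gamma$ are $2\,dx/(p+q)$ and $(q-p)\,dx/(p+q)$, which are the prescribed data.

**The case $\tau_0<0$.** Take $x=\xi-\eta$. In (6), replace $F$ by $-|F|$, which changes nothing on $[\tau_0,0]$. Then $\tau_\xi\ge U'$ and $\tau_\eta\ge V'$.

The set $\{\tau\le0\}$ therefore lies within a bounded distance of $\Gamma$. On it, $\tau_\xi$, $\tau_\eta$ and $J=\tau_\xi+\tau_\eta$ lie between positive constants. The map is bi-Lipschitz onto the strip, and (4) is the required solution.

**The case $\tau_0>0$.** We insert branch points at $x=j\delta$, $j\in\mathbb Z$, with $\delta$ small. Let $T$ and $\widetilde T$ solve $T''=F(T)$ with initial value $\tau_0$ and initial slopes $1/\delta$ and $1/\delta+\delta^2$ respectively. All estimates below are for $\xi,\eta\le2\delta$, a range that suffices to reach $\tau=\pi/2$. They are uniform in $j$.

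*The sliver between $\tau=\widetilde T(x-j\delta)$ and $\tau=T(x-j\delta)$.* For $\xi,\eta\ge0$, take $x=j\delta+\xi+\eta$. Solve $\tau_{\xi\eta}=F(\tau)$ with $\tau(\xi,0)=\widetilde T(\xi)$ and $\tau(0,\eta)=T(\eta)$.

Then $J=\tau_\eta-\tau_\xi$ equals $-\delta^2$ on both axes and satisfies $J_{\xi\eta}=F'(\tau)J$. Hence $J=-\delta^2(1+O(\delta^2))$.

*The band between $\tau=T(x-j\delta)$ and $\tau=\widetilde T(x-(j+1)\delta)$.* Translate its part of $\Gamma$ to run from $(-X,0)$ to $(0,-Y)$. Here $X+Y=\delta$, and both $X$ and $Y$ are comparable to $\delta$.

Work above $\Gamma$ in $\{\xi\ge-X,\ \eta\ge-Y\}$, with $x=j\delta+X+\xi+|\eta|$. Extend $U,V$ by $U'=\widetilde T'(\xi)$ for $\xi>0$ and $V'=T'(\eta)$ for $\eta>0$, and solve (6). The two boundary rays map onto the two sides of the band.

We have $\tau_\xi=U'+O(\delta)$ and $\tau_\eta=V'+O(\delta)$. Thus $J=\tau_\eta-\operatorname{sgn}(\eta)\tau_\xi$ has a positive lower bound wherever $\xi<0$ or $\eta<0$. Also
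$$\tau=T\big(\max(\xi,0)+\max(\eta,0)\big)+O(\delta).$$
For $\xi,\eta>0$, differentiating (6) and using $T''=F(T)$ gives
$$\begin{aligned}
\tau_\eta&=T'(\xi+\eta)+XF(T(\eta))+O(\delta^2),\\
\tau_\xi&=T'(\xi+\eta)-YF(T(\xi))+O(\delta^2).
\end{aligned}$$
Where $\tau\le\pi/2$, both $T(\xi)$ and $T(\eta)$ lie in $[\tau_0,\pi/2+O(\delta)]$, and the smaller is at most $\frac12(\tau_0+\pi/2)+O(\delta)$. Therefore
$$J=XF(T(\eta))+YF(T(\xi))+O(\delta^2)\ge c_0\delta$$
for some $c_0>0$.

Now fix $\delta$ small. In each sliver and band, $\tau$ increases in both variables and $x$ is strictly monotone along its level curves, with uniform bounds. The maps are therefore bi-Lipschitz, their images tile the strip, and (4) is bounded.

Each separating curve is a $\xi$-line from both sides or an $\eta$-line from both sides. By (5), the tangential traces of $(\omega_1,\omega_2)$ on it are $\pm(d\tau,-dx)$, with the same sign from both sides. So the Codazzi equations hold across it.

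In both cases, [Ma] supplies the immersion. ∎
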